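\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hkr}{\operatorname{hkr}}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
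\newtheorem{remark}[theorem]{Remark}

\title{An algebraic index theorem for Poisson orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The formality theorem for cyclic chains is extended to the twisted sectors of an orbifold. It follows that the Hochschild and cyclic homology of an arbitrary quantized Poisson orbifold are computed by the Poisson complex of the inertia orbifold. In particular, all traces are classified. We then prove the algebraic index theorem for these traces and for all higher cyclic cocycles. No assumption is made on the rank of the Poisson structure. The main tool is a propagator on a disc with one orbifold point.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The algebraic index theorem of Fedosov \cite{Fe1} and Nest--Tsygan \cite{NT} evaluates the trace of a quantized symplectic manifold on $K$-theory. It has been extended in two independent directions.

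The first direction allows the Poisson structure to degenerate. Every Poisson manifold can be quantized by Kontsevich's formality theorem \cite{Ko}. The homology of the resulting algebras is given by the formality of chains, conjectured by Tsygan \cite{Ts} and proved by Shoikhet \cite{Sh}, Dolgushev \cite{Do2} and Willwacher \cite{Wi}. The corresponding index theorem is due to Tamarkin--Tsygan \cite{TT}, Dolgushev--Rubtsov \cite{DR} and Cattaneo--Felder--Willwacher \cite{CFW}.

The second direction keeps the symplectic form and allows quotient singularities. A quantized symplectic orbifold has one trace for each component of its inertia orbifold \cite{NPPT}; see also \cite{DE}. The index formula conjectured by Fedosov--Schulze--Tarkhanov \cite{FST} was proved by Pflaum--Posthuma--Tang \cite{PPT1}, who later treated higher cocycles \cite{PPT2}.

The common setting of the two theories is a Poisson orbifold, and this is the generality in which the homology of quantized groupoids is considered in \cite{NPPT}. There it is approached by a spectral sequence which starts from the Poisson homology of the inertia orbifold, and which is evaluated in the symplectic case. To our knowledge, neither the higher differentials, nor the traces, nor the index have been determined in general. The symplectic method rests on a fixed local model, the Weyl algebra, and on a twisted trace in the normal directions to a fixed point set \cite{Fe2}. A Poisson orbifold has no such model, and these normal bundles may have odd rank. On the other hand, the known formality maps do not see the twisted sectors, even in their equivariant form. Nor is formality automatic for orbifolds: its multiplicative version for cochains is false \cite{NS}.

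Here we settle the general case. Let $G$ be a proper \'etale Lie groupoid representing an orbifold $X$, with inertia orbifold $\tilde X$. Let $\star$ be an invariant star product on $G_0$, and $\calA^\hbar\rtimes G$ the resulting deformation of the convolution algebra. The product $\star$ is classified by an invariant formal Poisson structure $\pi=\hbar\pi_1+\hbar^2\pi_2+\cdots$. This induces a formal Poisson structure $\tilde\pi$ on $\tilde X$. We write $i_{\tilde\pi}$ for contraction with it, and $\delta=i_{\tilde\pi}d-d\,i_{\tilde\pi}$ for its Poisson differential.

\begin{thmA}
There is a $\C[[\hbar,u]]$-linear quasi-isomorphism
\[
 \Psi:\big(C_\bullet(\calA^\hbar\rtimes G)[[u]],\,b+uB\big)\longrightarrow
 \big(\Omega^\bullet_{\rm c}(\tilde X)[[\hbar,u]],\,\delta+ud\big)
\]
which remains a quasi-isomorphism at $u=0$. In particular, the Hochschild homology of $\calA^\hbar\rtimes G$ is the Poisson homology of $(\tilde X,\tilde\pi)$, and $\varphi\mapsto\Tr_\varphi:=\varphi\circ\Psi$ is a bijection from the Poisson traces on $\tilde X$ to the traces on $\calA^\hbar\rtimes G$.
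\end{thmA}

\begin{thmB}
For every $\eta\in K_0(\calA^\hbar\rtimes G)=K^0_{\rm orb}(X)$, the following identity holds in homology:
\[
 \Psi(\Ch\eta)=\exp\big(i_{\tilde\pi}/u\big)\big(\hat A_\theta\wedge\ch_\theta\eta\big).
\]
Hence, for every Poisson trace $\varphi$ on $\tilde X$,
\[
 \Tr_\varphi(\eta)=\sum_{k\ge0}\frac1{k!}\,\varphi\Big(i_{\tilde\pi}^{\,k}
 \big[\hat A_\theta\wedge\ch_\theta\eta\big]_{2k}\Big)\Big|_{u=1}.
\]
\end{thmB}

Let us explain the terms. Over $\tilde X$, every orbifold vector bundle carries a canonical automorphism $\theta$. The tangent bundle of $X$ splits there into $T\tilde X$, on which $\theta$ is trivial, and a real normal bundle $N$. With $R^T$ and $R^N$ the curvatures of an invariant Riemannian metric, we put
\begin{equation}\label{Ahat}
 \hat A_\theta={\det}^{1/2}\Big(\frac{uR^T/2}{\sinh(uR^T/2)}\Big)\,
 {\det}^{-1/2}\Big(\frac{1-\theta e^{-uR^N}}{1-\theta}\Big).
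\end{equation}
Both square roots have constant term $1$. The twisted Chern character of a bundle $E$ is $\ch_\theta E=\tr(\theta e^{-uR^E})$, and $[\,\cdot\,]_{2k}$ denotes the component of form degree $2k$.

Several remarks are in order. The orbifold need not be compact or reduced, and $\pi_1$ is arbitrary. Since $\Psi$ is a quasi-isomorphism, the first formula of Theorem B computes the pairing of $K_0$ with every even cyclic cocycle. Although the twisted traces involve the Poisson structure normal to the sectors, both the homology and the index depend only on $\tilde\pi$. Finally, we treat only deformations of crossed product type, and not those whose first order term has components in the twisted sectors.

The proof follows the plan of \cite{PPT1}: a local twisted cocycle, its globalization, and a local Riemann--Roch theorem. The cocycle, however, is of a different nature. We apply the method of images to Shoikhet's integrals over configurations in a disc, so that the centre becomes an orbifold point. This forces edges from a vertex to its own images, and these account for the first term of the normal factor in \eqref{Ahat}. The globalization is modelled on \cite{CFT,Do1,Do2}, and the compatibility with $B$ is proved by Willwacher's argument \cite{Wi}. Twisted propagators on a circle were used in the symplectic case by Li--Yang \cite{LY}.

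Section \ref{sec:prel} collects the known results which we use. The propagator is introduced in Section \ref{sec:prop}, and the local formality map in Section \ref{sec:local}. In Section \ref{sec:global} we globalize this map and prove Theorem A. Section \ref{sec:rr} computes its classical limit in closed form, and Section \ref{sec:index} contains the proof of Theorem B. The signs on which \eqref{Ahat} depends are checked in the Appendix.

\section{Preliminaries}\label{sec:prel}
Throughout, $G_1\rightrightarrows G_0$ is a proper \'etale Lie groupoid, and $\calA$ is the sheaf of complex valued smooth functions on $G_0$. Star products are bidifferential and have unit $1$.

\subsection{The inertia orbifold}
Let $B_0=\{g\in G_1\mid s(g)=t(g)\}$, with the conjugation action of $G$. Its quotient is $\tilde X$. The source map restricts to an immersion $\iota:B_0\to G_0$. A loop $g$ has finite order, which is locally constant on $B_0$, and it acts on the fibre over $\iota(g)$ of any $G$-bundle. This action is the automorphism $\theta$. We have $\iota^*TG_0=TB_0\oplus N$, where $TB_0=\ker(1-\theta)$ and $N=\operatorname{im}(1-\theta)$.

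For an invariant polyvector field $\gamma$ on $G_0$, let $\tilde\gamma$ be the component of $\iota^*\gamma$ in $\Lambda TB_0$. The map $\gamma\mapsto\tilde\gamma$ preserves the Schouten bracket; cf.\ \cite{Xu}. Indeed, choose coordinates $y^i$ in which $g$ is linear, and write $\psi_i$ for the odd variable corresponding to $\partial_i$. An invariant function of $(y,\psi)$ has no term linear in the normal variables. So the normal derivatives in the bracket contribute nothing once these variables are set to zero.

Let $\Omega_{\rm c}(\tilde X)$ be the space of invariant forms on $B_0$ whose support has compact image in $\tilde X$. Summation over the arrows of $G$ identifies it with the coinvariants $\Omega_{\rm c}(B_0)_G$. We normalize contraction by $i_\pi(da\wedge db)=\pi(da,db)$. From $[\tilde\pi,\tilde\pi]=0$ one gets, as in \cite{Br},
\begin{equation}\label{conj}
 \delta+ud=\exp(i_{\tilde\pi}/u)\circ ud\circ\exp(-i_{\tilde\pi}/u).
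\end{equation}
A \emph{Poisson trace} is a $\C[[\hbar]]$-linear map $\Omega^0_{\rm c}(\tilde X)[[\hbar]]\to\C((\hbar))$ which vanishes on the image of $\delta$.

\subsection{Twisted chains}
Let $T$ be an automorphism of finite order of a unital algebra $A$. Let $C_m(A,T)$ be the quotient of $A\otimes(A/1)^{\otimes m}$ by the image of $1-T^{\otimes(m+1)}$. It is a mixed complex with
\begin{align*}
 b(a_0\otimes\cdots\otimes a_m)&=\sum_{i<m}(-1)^i a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_m\\
 &\qquad+(-1)^m\,T(a_m)a_0\otimes a_1\otimes\cdots\otimes a_{m-1},\\
 B(a_0\otimes\cdots\otimes a_m)&=\sum_{i=0}^m(-1)^{mi}\,1\otimes Ta_{m-i+1}\otimes\cdots\otimes Ta_m\otimes a_0\otimes\cdots\otimes a_{m-i}.
\end{align*}
A normalized $T$-invariant Hochschild cochain $\phi$ acts by the Lie derivative $L_\phi$. It applies $\phi$ to each block of cyclically consecutive entries, and an entry moved from the end to the front is acted on by $T$. The operators $L_\phi$ represent the Gerstenhaber bracket and commute with $B$ in the graded sense. This is the usual calculus \cite{Ts}, applied to one summand of the complex of $A\rtimes\langle T\rangle$ relative to the group algebra.

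We write $C_\bullet(\calA^\hbar\rtimes G)$ for the reduced normalized complex of the algebra with a unit adjoined. As in \cite{NPPT}, the $k$-th tensor power of the algebra is taken to be $C^\infty_{\rm c}(G_1^k)[[\hbar]]$. A \emph{trace} is a $\C[[\hbar]]$-linear map from the zeroth Hochschild homology to $\C((\hbar))$. For functionals whose coefficients are distributions, this is the usual notion.

Reduction to loops is the map
\[
 r(a_0g_0\otimes\cdots\otimes a_mg_m)=a_0\otimes g_0(a_1)\otimes\cdots\otimes(g_0\cdots g_{m-1})(a_m),
\]
where the right hand side is regarded as a germ at the loop $g=g_0\cdots g_m$. Its target consists of the $G$-coinvariants of compactly supported sections, over $B_0$, of the sheaf of chains twisted by $T=g^*$. Put
\[
 \hkr(a_0\otimes\cdots\otimes a_m)=\tfrac1{m!}\,\iota^*(a_0\,da_1\cdots da_m).
\]

\begin{theorem}[\cite{BN,Cr,NPPT}]\label{thm:loops}
The map $r$ is a morphism of mixed complexes. For $\hbar=0$, the composition $\hkr\circ\, r$ is a quasi-isomorphism of mixed complexes onto $(\Omega^\bullet_{\rm c}(\tilde X),0,d)$.
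\end{theorem}

\subsection{Invariant star products}\label{sec:fed}
Fix an invariant Riemannian metric on $G_0$. At $x\in G_0$, let $\tau$ denote Taylor expansion in the normal coordinates $y\in T_xG_0$. It sends functions, forms, polyvector fields and polydifferential operators to sections of the corresponding formal bundles on the fibres of $TG_0$.

These bundles carry a flat connection $D$. In a local frame it reads $D=d+A$, where $A=A^i(y)\psi_i$ is a $1$-form with values in formal vector fields. A change of frame alters $A$, apart from its tensorial transformation, by a linear vector field. The map $\tau$ is an isomorphism onto the flat sections, and the de Rham complex of $D$ contracts onto them. The contraction consists of differential operators which are natural for local isometries \cite{CFT,Do1}.

Let $U$ be Kontsevich's $L_\infty$-morphism on a vector space, and write $U(\gamma)=\sum_{p\geq1}U_p(\gamma,\ldots,\gamma)/p!$. We normalize it so that $U_1$ is the identity on vector fields and sends $\pi$ to $\frac12\pi(da,db)$. It is equivariant for linear maps and takes values in normalized cochains. For $p\ge2$, the component $U_p$ vanishes if one argument is an affine vector field, or if all arguments are vector fields \cite{Ko}. Let $\calD$ be the bundle of normalized fibrewise polydifferential operators, and $\mu$ the commutative product.

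\begin{theorem}[\cite{Ko,Do1}]\label{thm:class}
For every invariant star product $\star$ there are an invariant formal Poisson structure $\pi$, and an invariant element $\xi\in\hbar\,\Omega(G_0,\calD)[[\hbar]]$ of total degree zero, such that
\begin{equation}\label{gauge}
 e^{\operatorname{ad}\xi}\big(D+\tau(\star)\big)=d+\mu+U(A+\tau\pi).
\end{equation}
This relation is a bijection between the equivalence classes of invariant star products and those of invariant formal Poisson structures.
\end{theorem}

In \cite{Do1}, polyvector fields and polydifferential operators are both mapped to $\Omega(G_0,\calD)$ by $L_\infty$-quasi-isomorphisms, and \eqref{gauge} expresses that the two Maurer--Cartan elements have equivalent images. These maps are natural for local isometries. Taking $G$-invariants is exact on the sheaves involved, so the argument applies to proper \'etale groupoids without change.

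\subsection{The index map}
Idempotents lift along $\hbar$-adic deformations, so $K_0(\calA^\hbar\rtimes G)=K_0(\calA\rtimes G)$. We denote this group by $K^0_{\rm orb}(X)$; see \cite{PPT1}. For a global quotient by a finite group $\Gamma$, the bundle given by an equivariant projection $p$ onto a subbundle of a representation $\rho$ corresponds to the idempotent $p\,|\Gamma|^{-1}\sum_g\rho(g)g$.

The Chern character of an idempotent matrix $P$ is the $(b+uB)$-cycle
\[
 \Ch P=\tr P+\sum_{k\ge1}(-u)^k\frac{(2k)!}{k!}\tr\big((P-\tfrac12)\otimes P^{\otimes2k}\big).
\]
For $\hbar=0$, the class $\hkr(r\Ch\eta)$ is the twisted Chern character $\ch_\theta\eta$ of the Introduction \cite{BC,Cr}.

\section{A twisted propagator}\label{sec:prop}
\subsection{The angle form}
Fix $n\ge1$, and write $z=s+it$ for points of the closed upper half plane $\overline\HH$. The coordinate $Z=e^{2\pi iz/n}$ identifies the cylinder $\overline\HH/n\Z$, with a point $\infty$ added, with the closed unit disc. Translation by $1$ becomes rotation by $2\pi/n$. Put
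\begin{equation}\label{omega}
 \omega(z,w)=\frac1{2\pi}\,d\arg\frac{\sin\big(\pi(w-z)/n\big)}{\sin\big(\pi(w-\bar z)/n\big)}
 =\frac1{2\pi}\,d\arg\frac{1-W/Z}{1-W\bar Z}.
\end{equation}
Thus $2\pi\omega$ is the differential of the hyperbolic angle at $Z$ between the geodesics to the centre and to $W$. This is the form used in \cite{Sh}. It is invariant under simultaneous real translations, and \eqref{omega} gives the following limits.
\begin{itemize}
\item[(P1)] It vanishes when $z$ tends to the boundary away from $w$, and when $w$ alone tends to $\infty$.
\item[(P2)] When $z$ alone tends to $\infty$, it becomes $(ds_w-ds_z)/n$.
\item[(P3)] When both points tend to $\infty$, it becomes $\frac1{2\pi}d\arg(1-W/Z)$.
\item[(P4)] When the points collide in the interior, it becomes $\frac1{2\pi}d\arg(w-z)$. When they collide on the boundary, it becomes Kontsevich's form $\frac1{2\pi}d\arg\frac{w-z}{w-\bar z}$.
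\end{itemize}

\subsection{Configuration spaces}
Let $C_{p,m}$ be the space of $p$ distinct points of $\HH/\Z$ together with boundary points $0=s_0<s_1<\cdots<s_m<1$. It has dimension $2p+m$. Choosing lifts of the interior points to $\HH/n\Z$ gives a covering of degree $n^p$.

A point of the covering determines a $\Z/n$-symmetric configuration in the disc. Take the closure of these configurations in the usual compactification of configurations in a disc with marked centre \cite{Ko,Sh}. The closure is a union of components of the fixed set of a finite group, and hence a compact manifold with corners. The forms $ds_v$ and $\omega(z_v,z_w+k)$ are smooth on it.

The quotient by the deck group is a compactification $\overline C_{p,m}$. Its faces of codimension one are of three kinds.
\begin{itemize}
\item[(I)] At least two interior points collide at an interior point.
\item[(II)] A group of interior points and cyclically consecutive boundary points collapses to a point of the boundary.
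\item[(III)] A nonempty group of interior points tends to $\infty$.
\end{itemize}

\subsection{Two vanishing lemmas}
\begin{lemma}[{\cite[\S6.6]{Ko}}]\label{lem:ko}
Let $Y$ be a smooth complex algebraic variety of dimension $l\ge1$, and let $f_1,\ldots,f_{2l}$ be invertible regular functions on $Y$. Then $\int_Yd\arg f_1\wedge\cdots\wedge d\arg f_{2l}$ converges absolutely and is zero.
\end{lemma}

The second lemma is a form of Kontsevich's lemma on bivalent vertices.

\begin{lemma}\label{lem:biv}
Let $\beta$ be one of the forms $\omega(z',z)$ or $ds_z$. For fixed $z'$ and $w$, the integral of $\beta\wedge\omega(z,w)$ over $z\in\HH/n\Z$ is zero.
\end{lemma}
\begin{proof}
As a form in $z$, $\beta$ is a multiple of the differential of the polar angle about a point $q$ of the disc, namely $z'$ or the centre. Write the angle at $z$ from the centre to $w$ as the angle from the centre to $q$, plus the angle from $q$ to $w$. Each summand involves $q$ and at most one other point. Reflect in a geodesic through these two points. This changes the sign of that summand and of $\beta$, and it reverses the orientation. So each of the two integrals equals its negative.
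\end{proof}

\section{A twisted formality map}\label{sec:local}
\subsection{The local model}
Let $V$ be a real vector space and $g\in GL(V)$ with $g^n=1$. Let $\mathcal O$ be the algebra of complex formal power series on $V$, and $T=g^*$. Choose coordinates $y^i$ adapted to $V=V^g\oplus\operatorname{im}(1-g)$. Polyvector fields are elements of $\mathcal O[\psi]$, where $\psi_i$ has degree $1$. Let $\hat\Omega$ be the algebra of formal forms on $V^g$, with differential $d_y$.

Let $(\fra,d)$ be a graded commutative differential algebra over $\C[[\hbar]]$; tensor products with $\fra$ are completed. Let $\gamma\in\fra\otimes\mathcal O[\psi]$ be $g$-invariant, of total degree $2$ and topologically nilpotent. In the application, $\fra$ consists of forms on a piece of $B_0$ and $\gamma=A+\tau\pi$.

Consider a configuration in $C_{p,m}$, and call its points vertices. Attach a copy of $\gamma$ to each interior vertex, and a function $a_j$ to the boundary vertex $s_j$. For an interior vertex $v$, any vertex $w$, and $k\in\Z/n$, put
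\[
 e^k_{vw}=\sum_{i,j}(g^{-k})^j_i\,\frac{\partial}{\partial\psi_{v,i}}\frac{\partial}{\partial y_w^j},
 \qquad d_w=\sum_{i\le\dim V^g}dy^i\frac{\partial}{\partial y^i_w}.
\]
Define the even operator
\begin{equation}\label{E}
 \mathbf E=\sum_w ds_w\,d_w+\sum_{v,w,k}\omega(z_v,z_w+k)\,e^k_{vw}.
\end{equation}
In the second sum only the terms with $v=w$ and $k=0$ are omitted. We call the terms of this sum \emph{edges} from $v$ to $w$. Thus a vertex has edges to its own nontrivial images.

Let $\ev$ set all $\psi_v$ to zero, restrict all $y_w$ to one common point of $V^g$, and multiply the factors. Define
\begin{equation}\label{Psi}
 \Psi_\gamma(a_0\otimes\cdots\otimes a_m)=\sum_{p\ge0}\frac1{p!}\int_{C_{p,m}}
 \ev\, e^{\mathbf E}\big(\gamma^{\otimes p}\otimes a_0\otimes\cdots\otimes a_m\big)\ \in\ \fra\otimes\hat\Omega.
\end{equation}
All signs follow the Koszul rule. Each interior point is oriented by $ds\wedge dt$. Integration over $s_j$ is an odd operation standing immediately to the left of $a_j$, so that the term $p=0$ is $\hkr$.

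Replacing $z_w$ by $z_w+1$ in \eqref{E} conjugates $\mathbf E$ by the action of $T$ on the factor $w$. Since $\ev$ is invariant under this action, we obtain the rule
\begin{equation}\label{mono}
 \text{$a$ placed at $z+1$ has the same effect as $Ta$ placed at $z$.}
\end{equation}
As $\gamma$ is invariant, the integrand of \eqref{Psi} descends to $\overline C_{p,m}$. By \eqref{mono} and translation invariance, $\Psi_\gamma$ is unchanged when $T$ is applied to all $a_j$. It vanishes if $a_j=1$ for some $j\ge1$, because the integrand is then independent of $s_j$ and $ds_j$. So $\Psi_\gamma$ is defined on $\fra\otimes C_\bullet(\mathcal O,T)$.

\subsection{Properties of the map}
We write $L_{\tilde\gamma}$ for the action of polyvector fields on $\hat\Omega$. It is the Lie derivative for a vector field, and the Poisson differential for a bivector field.

\begin{proposition}\label{prop:local}
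The map $\Psi_\gamma$ has the following properties.
\begin{itemize}
\item[$i)$] If $d\gamma+\frac12[\gamma,\gamma]=0$, then
$\Psi_\gamma\circ\big(d+b+L_{U(\gamma)}\big)=\big(d+L_{\tilde\gamma}\big)\circ\Psi_\gamma$.
\item[$ii)$] $\Psi_\gamma\circ B=d_y\circ\Psi_\gamma$.
\item[$iii)$] It is natural for linear isomorphisms of the pair $(V,g)$. It does not change if an invariant affine vector field, with coefficients in $\fra^1$, is added to $\gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
$i)$ The integrand of \eqref{Psi} is a closed form on $\overline C_{p,m}$. We apply Stokes' theorem to its component of degree $2p+m-1$, and sum over $p$.

\emph{Faces of type} (I). Choose lifts of the colliding points which are close to each other. By (P4), the edges between them with $k=0$ become the forms $\frac1{2\pi}d\arg(z_w-z_v)$. All other forms are constant along the space of relative positions. If three or more points collide, the integral over this space vanishes by Lemma \ref{lem:ko}.

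Suppose that two points $v,w$ collide. Integration over the circle of relative positions leaves one factor $e^0_{vw}+e^0_{wv}$, which is the Schouten bracket. By the Leibniz rule, the remaining terms of $\mathbf E$ involving $v$ or $w$ add up to the terms of $\mathbf E$ for a single vertex. In particular, for $k\ne0$ the sum $e^k_{vv}+e^k_{vw}+e^k_{wv}+e^k_{ww}$ is the edge from the merged vertex to its $k$-th image. This is why such edges must be included. These faces therefore give \eqref{Psi} with one copy of $\gamma$ replaced by $\frac12[\gamma,\gamma]=-d\gamma$. That is the commutator of $\Psi_\gamma$ with $d$.

\emph{Faces of type} (II). Again choose lifts close to each other. If the group contains $s_0$ and some of the last boundary points, the latter are moved from near $1$ to near $0$. By \eqref{mono}, their functions are acted on by $T$.

By (P1), every edge from the group to a point outside it, or to a nontrivial translate of the group, vanishes. By (P4), the edges inside the group become those defining $U$. The edges into the group, and the terms $ds_w\,d_w$, add up to those of a single boundary vertex. So these faces give $\Psi_\gamma\circ(b+L_{U(\gamma)})$, where $b$ comes from the groups without interior points.

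\emph{Faces of type} (III). Suppose that $q$ points tend to $\infty$. The edges into the group from outside vanish by (P1), and the edges from a vertex to its own images vanish by (P3). For an edge leaving the group, the form in (P2) does not depend on $k$. The average of the $g^{-k}$ is the projection onto $V^g$. So the edges from $v$ to an outside vertex $w$ sum to
\begin{equation}\label{out}
 (ds_w-ds_v)\,e'_{vw},\qquad
 e'_{vw}=\sum_{i\le\dim V^g}\frac{\partial}{\partial\psi_{v,i}}\frac{\partial}{\partial y^i_w}.
\end{equation}

Up to a finite covering, the space of relative positions is the complement in $\C^q$ of the hyperplanes $Z_v=0$ and $Z_v=\zeta Z_w$, $\zeta^n=1$, divided by $\R_{>0}$. By (P3) and \eqref{out}, the forms on it are linear combinations of $d\arg Z_v$ and $d\arg(Z_v-\zeta Z_w)$. This space is the product of the circle $\arg Z_1$ with the projectivized complement, which has complex dimension $q-1$. For $q\ge2$ the face contributes zero by Lemma \ref{lem:ko}.

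For $q=1$, the terms of $\mathbf E$ involving the vertex $v$ are
\[
 ds_v\Big(d_v-\sum_we'_{vw}\Big)+\sum_wds_w\,e'_{vw}.
\]
They contain no normal derivatives. So only $\tilde\gamma$ enters, and these terms commute with the rest of $\mathbf E$ and with restriction to $V^g$. The last sum substitutes $dy^i+\partial/\partial\psi_{v,i}$ for $dy^i$ in $\exp(\sum ds_wd_w)$, which contracts the output with $\tilde\gamma$. The coefficient of $ds_v$ takes the commutator of this contraction with $d_y$. The face therefore gives $L_{\tilde\gamma}\circ\Psi_\gamma$.

The orientations of the faces and the order of the odd symbols do not depend on $g$. So the signs of these contributions are the same as for $g=1$, where the resulting identity is Shoikhet's theorem \cite{Sh,Do2}. The Appendix checks that our conventions give the signs as stated.

$ii)$ In a term of $Bc$, the first entry is $1$, and the integrand does not involve the corresponding vertex. Using \eqref{mono}, move the entries $Ta_j$ one period to the right. The domains of the $m+1$ terms then fit together into the region
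\[
 0<s_0<1,\qquad s_0<s_1<\cdots<s_m<s_0+1.
\]
Hence $\Psi_\gamma(Bc)$ is the integral of the integrand of $c$ over all translates of the configurations in $C_{p,m}$ by $\rho\in[0,1]$. A translation fixes the forms $\omega$ and adds $d\rho$ to each $ds_w$. It therefore multiplies the integrand by $\exp(d\rho\sum_wd_w)$. After $\ev$, this is $1+d\rho\,d_y$. Integration over $\rho$ gives $d_y\Psi_\gamma(c)$.

$iii)$ Naturality is clear. Consider a vertex $v$ carrying an affine vector field. It emits exactly one edge and admits at most one derivative. Work on the covering of $C_{p,m}$, and integrate first over $z_v\in\HH/n\Z$. If only one $1$-form involves $z_v$, the result is zero for reasons of degree. This includes the case of an edge from $v$ to its own image. Otherwise $z_v$ occurs only in a product $\beta\wedge\omega(z_v,z_w+k)$ as in Lemma \ref{lem:biv}, and the result is again zero.
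\end{proof}

\begin{remark}
As $\fra$ is arbitrary, $i)$ and $ii)$ say that the multilinear components of $\Psi_\gamma$ form a morphism of $L_\infty$-modules over the invariant polyvector fields, compatible with the cyclic differentials. This is the twisted form of Tsygan's formality conjecture \cite{Ts}.
\end{remark}

\section{Construction of the twisted trace density}\label{sec:global}
\subsection{Globalization}
Fix $\star$, $\pi$ and $\xi$ as in Theorem \ref{thm:class}, and pull the formal bundles back along $\iota$. At a loop $g$, the fibre of $\iota^*TG_0$ is a pair $(V,g)$ with $V^g=T_gB_0$. We use local frames in which $g$ is a constant matrix.

The elements $\gamma=A+\tau\pi$ and $\xi$ are invariant under $g$ in each fibre, because $g$ fixes $TB_0$. Moreover, $\gamma$ satisfies the Maurer--Cartan equation. Since $B_0$ is totally geodesic and $g$ is linear in normal coordinates, we have $\tilde\gamma=\tilde A+\tau\tilde\pi$, where $\tilde A$ is the connection form of Section \ref{sec:fed} for the manifold $B_0$.

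Let $\calW$ be the sheaf of forms on $B_0$ with values in the bundle of algebras $\hat\Omega$, with $\hbar$ adjoined. It has a base degree and a fibre degree, and we grade it by the fibre degree minus the base degree. It is a mixed complex with differentials $D+L_{\tau\tilde\pi}$ and $d_y$.

By Proposition \ref{prop:local}\,$iii)$, the map $\Psi_\gamma$ does not depend on the frame, and it is $G$-equivariant. Consider the composition
\begin{equation}\label{comp}
 \Psi'=\Psi_\gamma\circ e^{L_\xi}\circ\tau\circ r:\
 C_\bullet(\calA^\hbar\rtimes G)\longrightarrow\Gamma_{\rm c}(B_0,\calW)_G.
\end{equation}

\begin{lemma}
The map $\Psi'$ is a morphism of mixed complexes.
\end{lemma}
\begin{proof}
Taylor expansion sends a germ of a chain to a flat section. So $\tau\circ r$ intertwines $b$ with the sum of $D$ and the Hochschild differential of $\tau(\star)$. By \eqref{gauge}, the operator $e^{L_\xi}$ transforms this sum into $d+b+L_{U(\gamma)}$. Both maps commute with $B$. Now apply Proposition \ref{prop:local}\,$i)$ and $ii)$.
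\end{proof}

It remains to pass from $\calW$ to forms on $B_0$. Let $\sigma:\calW\to\Omega_{B_0}[[\hbar]]$ take the component of base degree zero and evaluate it at $y=0$. Together with $\tau$, it is part of a contraction of $(\calW,D)$, whose homotopy lowers the base degree by one.

The perturbation $L_{\tau\tilde\pi}+ud_y$ preserves the base degree, so the series in the homological perturbation lemma are finite. Since $\tau$ intertwines this perturbation with $\delta+ud$, the transferred differential is $\delta+ud$, and $\tau$ is unchanged. We obtain a chain map $\sigma_u$ which is a homotopy inverse of $\tau$ and reduces to $\sigma$ modulo $(\hbar,u)$. All these operators are local and equivariant, so they act on coinvariants of compactly supported sections. Define
\[
 \Psi=\sigma_u\circ\Psi'.
\]

\begin{proof}[Proof of Theorem A]
Modulo $(\hbar,u)$ we have $\xi=0$, $\gamma=A$ and $\sigma_u=\sigma$. Each interior vertex then raises the base degree, so $\sigma$ retains only the term $p=0$ of \eqref{Psi}. Thus $\Psi$ reduces to $\hkr\circ\,r$, which is a quasi-isomorphism by Theorem \ref{thm:loops}. Both complexes are of the form $M[[\hbar,u]]$, degree by degree. A cycle in the cone of $\Psi$ can therefore be written as a boundary order by order, first in $\hbar$ at $u=0$, and then in $u$. The statement on traces is the case of degree zero at $u=0$.
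\end{proof}

\subsection{Traces}
In degree zero and at $u=0$, the construction gives a morphism of sheaves
\[
 \psi:\iota^{-1}\calA^\hbar\to C^\infty_{B_0}[[\hbar]],\qquad \psi(a)=\iota^*a+O(\hbar).
\]
It is a formal series of differential operators followed by restriction, and it satisfies
\[
 \psi\big(a\star a'-T(a')\star a\big)\in\delta\,\Omega^1_{B_0}[[\hbar]].
\]
This is the Poisson analogue of the twisted trace density of \cite{PPT1}. The trace $\Tr_\varphi$ is obtained by restricting to germs along $B_0$, applying $\psi$, and then applying $\varphi$. If the coefficients of $\varphi$ are distributions, so are those of $\Tr_\varphi$.

\section{A local Riemann--Roch theorem}\label{sec:rr}
In this section $\pi=0$, so that $\gamma=A$ takes values in vector fields.

\subsection{Reduction to wheels}
Put
\[
 J^i_j=\partial_jA^i|_{V^g},\qquad \calR=d_yJ.
\]
The indices run over all of $V$, and the entries of $\calR$ are even. We let these matrices act on linear functions by $y^i\mapsto J^i_jy^j$. They commute with $T$. Let $\calR_\alpha$ be the restriction of $\calR$ to the eigenspace where $T=e^{2\pi i\alpha}$, with $0\le\alpha<1$. On this eigenspace, the edges from $z$ to $w$ add up to
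\[
 K_\alpha(z,w)=\sum_{l\in\Z/n}e^{-2\pi i\alpha l}\,\omega(z,w+l).
\]
For $k\ge1$ define
\[
 w_k(\alpha)=\int_{(\HH/\Z)^k}\prod_{j=1}^k ds_j\wedge K_\alpha(z_j,z_{j+1}),\qquad z_{k+1}=z_1,
\]
where for $k=1$ the term $l=0$ is omitted.

\begin{lemma}\label{lem:wheels}
We have $\Psi_A=\kappa\cdot\hkr$, where
\[
 \kappa=\exp\Big(\sum_\alpha\sum_{k\ge1}\frac{w_k(\alpha)}k\tr\calR_\alpha^k\Big).
\]
\end{lemma}
\begin{proof}
Each of the $p$ interior vertices emits exactly one edge. To reach form degree $2p+m$, every one of the $p+m$ nonzero forms $ds_w$ must therefore occur. If an interior vertex $v$ receives no edge, then $z_v$ occurs only in $ds_v\wedge\omega(z_v,z_w+l)$, and the term vanishes by Lemma \ref{lem:biv}.

So each interior vertex receives an edge. As there are only $p$ edges, they form disjoint cycles and do not meet the boundary. The integral factors into one integral for each cycle and an integral over the boundary points. The latter gives $\hkr$.

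Applying $ds_v\,d_v$ and an edge $\omega\,e_{vw}$ to $A^i\psi_i$ gives the even factor $ds_v\wedge\omega\cdot d_yA^i$. The incoming edge replaces $d_yA^i$ by $\calR^i_j$. Hence a cycle of length $k$ contributes $\sum_\alpha w_k(\alpha)\tr\calR_\alpha^k$, with symmetry factor $1/k$. Summing over all unions of cycles gives the exponential.
\end{proof}

\subsection{The weights}
For $\alpha=0$, weights of this type were computed in \cite{VdB}. We use Fourier series.

\begin{proposition}\label{prop:weights}
With symmetric summation when $k=1$,
\[
 w_k(\alpha)=\frac12\sum_{\nu\in\Z-\alpha,\ \nu\ne0}\frac1{(2\pi i\nu)^k}.
\]
\end{proposition}
\begin{proof}
Let $k=1$ and $0<l<n$. As $t$ runs from $0$ to $\infty$, the argument of $\sin(\pi(l+2it)/n)$ runs from $0$ to $\pi/2-\pi l/n$. Hence
\[
 w_1(\alpha)=\sum_{l=1}^{n-1}e^{-2\pi i\alpha l}\Big(\frac l{2n}-\frac14\Big).
\]
This equals $0$ for $\alpha=0$, and $\frac i4\cot\pi\alpha$ otherwise. The partial fraction expansion of the cotangent gives the claim.

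Now let $k\ge2$. Define
\begin{align*}
 h(x,t)&=\frac1{2n}\sum_{l\in\Z/n}e^{-2\pi i\alpha l}\operatorname{Re}\cot\frac{\pi(x+l+it)}n\\
 &=\frac i2\sum_{\nu\in\Z-\alpha}\sgn(\nu)\,e^{-2\pi|\nu||t|}e^{-2\pi i\nu x}.
\end{align*}
This function is even in $t$ and decays exponentially in $|t|$. At its singular points it is bounded by a constant over the distance. For $z=s+it$ and $z'=s'+it'$, put $h_\pm=h(s'-s,t'\pm t)$. Modulo $ds$ and $ds'$, formula \eqref{omega} gives
\[
 K_\alpha(z,z')=-(h_-+h_+)\,dt+(h_--h_+)\,dt'.
\]
In $w_k$, either every edge contributes its $dt$, or every edge contributes its $dt'$. The second choice has the sign $(-1)^{k-1}$ of a cyclic permutation. Therefore
\[
 w_k=(-1)^k\int\Big(\prod_j(h_-+h_+)-\prod_j(h_--h_+)\Big)\prod_j ds_j\,dt_j.
\]
The bracket is twice the sum of the products with an odd number of factors $h_+$.

Unfold these products by changing the signs of $t_2,\ldots,t_k$ appropriately. Their sum becomes an integral over $t_1>0$ and $t_2,\ldots,t_k\in\R$, in which only the last factor is reflected. Thus
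\[
 w_k=2(-1)^k\int_0^\infty h^{*k}(0,2t)\,dt,
\]
where $*$ is convolution over $(\R/\Z)\times\R$. All integrals converge absolutely, because $|h|*|h|$ has only a logarithmic singularity and decays exponentially.

In the variable $x$, convolution multiplies Fourier coefficients. The $k$-th convolution power of $e^{-2\pi|\nu||t|}$ is even and has total integral $(\pi|\nu|)^{-k}$. Hence
\[
 w_k=2(-1)^k\sum_{\nu\neq0}\Big(\frac{i\sgn\nu}2\Big)^k\frac1{4(\pi|\nu|)^k}
 =\frac12\sum_{\nu\neq0}\frac1{(2\pi i\nu)^k}.\qedhere
\]
\end{proof}

By the product formula for the sine, we conclude that
\begin{equation}\label{kappa}
 \kappa={\det}^{1/2}\Big(\frac{\calR_0/2}{\sinh(\calR_0/2)}\Big)
 \prod_{\alpha\ne0}{\det}^{-1/2}\Big(\frac{\sinh(\calR_\alpha/2+\pi i\alpha)}{\sinh\pi i\alpha}\Big).
\end{equation}

\subsection{Chern--Weil theory}
For $\pi=0$, the operator $\mathbf D=D+ud_y$ is a derivation of $\calW[u]$.

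\begin{theorem}\label{thm:rr}
The element $\kappa$ is $\mathbf D$-closed, and $\kappa-\tau(\hat A_\theta)$ is the $\mathbf D$-differential of an invariant section of $\calW[u]$. Consequently, for $\hbar=0$, the map $\Psi$ agrees on homology with $\hat A_\theta\wedge(\hkr\circ\,r)$.
\end{theorem}
\begin{proof}
Consider the $\calW$-module $\calW\otimes\iota^*T^*G_0$. The Lie derivative of covectors along $A$ defines a flat connection $D+J$ on it. Its flat sections are the Taylor expansions of the forms on $B_0$ with values in $\iota^*T^*G_0$.

In normal coordinates, the Levi-Civita connection of this bundle is $d_y+\Gamma$. Here $\Gamma$ is a globally defined fibrewise $1$-form with values in the endomorphisms commuting with $T$. Being a Taylor expansion, $d_y+\Gamma$ anticommutes with $D+J$. Its square is $\tau(R)$, where $R$ is the curvature.

For $0\le\lambda\le1$, consider the connections
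\[
 \nabla_\lambda=D+J+u(d_y+\lambda\Gamma)
\]
over the differential algebra $(\calW[u],\mathbf D)$. Their curvatures have the form $uF_\lambda$, with $F_0=\calR$ and $F_1=u\tau(R)$. Let $Q$ be a homogeneous polynomial of degree $k$ on the commutant of $T$, invariant under conjugation. The Bianchi identity shows that $Q(F_\lambda)$ is closed. The transgression formula, divided by $u^k$, reads
\[
 Q(F_1)-Q(F_0)=\mathbf D\Big(k\int_0^1Q(\Gamma,F_\lambda,\ldots,F_\lambda)\,d\lambda\Big).
\]
So we may replace $\calR$ by $u\tau(R)$ in \eqref{kappa}.

The first factor then becomes the first factor of \eqref{Ahat}. On covectors, $\theta$ acts as $T^{-1}$, and
\[
 \frac{\sinh(x/2+\pi i\alpha)}{\sinh\pi i\alpha}=e^{x/2}\,\frac{1-e^{-2\pi i\alpha}e^{-x}}{1-e^{-2\pi i\alpha}}.
\]
The metric identifies $N^*$ with $N$, and $\tr R^N=0$. So the remaining factors become the second factor of \eqref{Ahat}. The last assertion follows from Lemma \ref{lem:wheels}, since $\tau$ is multiplicative and $\sigma_u$ inverts it on homology.
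\end{proof}

\section{The algebraic index for Poisson orbifolds}\label{sec:index}
\subsection{Proof of Theorem B}
It remains to show that the index is rigid when $\hbar$ varies. In \cite{CFW} this is done with the Gauss--Manin connection. We instead make the parameter into a coordinate.

Represent $\eta$ as $[P]-[P_\infty]$. Here $P=\sum_k\hbar^kP_k$ is an idempotent matrix over the algebra with a unit adjoined, and $P_\infty$ is its scalar part. Choose a smooth function $f$ on the circle $S^1$ which takes the values $0$ and $1$. Consider the groupoid $G\times S^1$, with the product metric. Substituting $f\hbar$ for $\hbar$ gives a star product $\star_f$, a Poisson structure $\pi_f$, and an idempotent $P_f$. Substituting $\tau(f)\hbar$ for $\hbar$ in $\xi$ gives an element $\xi_f$.

These data satisfy \eqref{gauge} on $G\times S^1$. Indeed, $\tau(f)$ is flat. The only derivative in the direction of $S^1$ occurs in the connection form of the circle, which is a constant vector field and so does not enter $U_p$ for $p\ge2$. Hence $\tau(f)$ behaves as a scalar throughout.

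By Proposition \ref{prop:local}\,$iii)$, the connection form of the circle does not enter \eqref{Psi} either. So the map $\Psi'$ of \eqref{comp} commutes with restriction to a point $\vartheta\in S^1$, where it becomes the map for $G$ with parameter $f(\vartheta)\hbar$. The map $\tau$ commutes with restriction as well. Therefore $\Psi$ does so on homology.

In total degree zero, the target of $\Psi$ is $\bigoplus_ku^k\Omega^{2k}_{\rm c}[[\hbar]]$, and in total degree one it is $\bigoplus_ku^k\Omega_{\rm c}^{2k+1}[[\hbar]]$. Both spaces are preserved by $\exp(\pm i_{\tilde\pi_f}/u)$. By \eqref{conj}, the element
\[
 c=\exp(-i_{\tilde\pi_f}/u)\,\Psi(\Ch P_f-\Ch P_\infty)
\]
defines a de Rham class in $H^{\rm ev}_{\rm c}(\tilde X\times S^1)[[\hbar]]$. Its restrictions to any two points of $S^1$ are equal. Contraction with $\tilde\pi_f$ commutes with restriction, since $\tilde\pi_f$ is tangent to $\tilde X$.

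At a point where $f=1$, the restriction of $c$ is $\exp(-i_{\tilde\pi}/u)\Psi(\Ch\eta)$. At a point where $f=0$, it is $\hat A_\theta\wedge\ch_\theta\eta$, by Theorem \ref{thm:rr}. This proves the first formula.

The component of form degree zero of a $(\delta+ud)$-boundary lies in the image of $\delta$. Taking this component and applying $\varphi$ gives the second formula. \qed

\subsection{Consequences}
Theorem A determines the spectral sequence of \cite{NPPT}.

\begin{corollary}
The $\hbar$-adic spectral sequence for the Hochschild homology of $\calA^\hbar\rtimes G$ is isomorphic, from the first page on, to that of $(\Omega_{\rm c}(\tilde X)[[\hbar]],\delta)$. If $\pi=\hbar\pi_1$, its only possibly nonzero differential is the Poisson differential of $\tilde\pi_1$.
\end{corollary}
\begin{proof}
At $u=0$, the map $\Psi$ is $\C[[\hbar]]$-linear and a quasi-isomorphism modulo $\hbar$. If $\pi=\hbar\pi_1$, then $\delta$ is homogeneous of degree one in $\hbar$.
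\end{proof}

It also gives a localization theorem for quantized algebras.

\begin{corollary}
Let a finite group $\Gamma$ act on a manifold $M$, and let $\star$ be an invariant star product with class $\pi$. For $g\in\Gamma$, let $\star_g$ be a star product on $M^g$ with class $\tilde\pi$, invariant under the centralizer $Z(g)$. Then
\[
 HH_\bullet\big((C^\infty_{\rm c}(M)[[\hbar]],\star)\rtimes\Gamma\big)\cong
 \bigoplus_{\langle g\rangle}HH_\bullet\big(C_{\rm c}^\infty(M^g)[[\hbar]],\star_g\big)^{Z(g)},
\]
where the sum runs over conjugacy classes. The same holds for cyclic homology.
\end{corollary}
\begin{proof}
Apply Theorem A to $M\rtimes\Gamma$ and to each manifold $M^g$. In the second case the construction is equivariant for $Z(g)$.
\end{proof}

\begin{remark}
Suppose that $\pi_1$ is symplectic. On a sector of dimension $2l$, let $\tilde\Omega$ be the formal symplectic form inverse to $\tilde\pi$, normalized by $i_{\tilde\pi}\tilde\Omega=l$. Integration against $\tilde\Omega^l/l!$ is a Poisson trace. For the sum of these traces over the sectors, Theorem B becomes
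\[
 \Tr(\eta)=\int_{\tilde X}\frac1m\,\hat A_\theta\wedge\ch_\theta\eta\wedge\exp\tilde\Omega\,\Big|_{u=1},
\]
where $m$ is the order of the generic isotropy group of the sector. This has the form of the main theorem of \cite{PPT1}. There the normal factor is written as a complex determinant. It differs from ours by a locally constant factor and by the exponential of half the first Chern class of $N$, which amounts to a shift of $\tilde\Omega$. We do not compare $\tilde\Omega$ with Fedosov's characteristic class here.
\end{remark}

\appendix
\section{Signs}
The relative sign of $\theta$ and $R^N$ in \eqref{Ahat} depends on the sign attached to an interior vertex in \eqref{Psi}. We check that our conventions give Proposition \ref{prop:local}\,$i)$ as stated.

Let $\gamma=A^i\psi_i$. Let $F(c)$ be the form on the space of boundary configurations obtained by integrating out the interior points, and let $d_C$ be the de Rham differential of that space. An interior vertex $z$ with an edge to $w$ contributes $-\int_z\omega(z,w)A^i\partial_i$. The minus sign comes from moving $\partial/\partial\psi_i$ past the odd element $A^i$.

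For a closed form $\beta$, Stokes' theorem gives
\[
 d_C\int_z\omega(z,w)\wedge\beta=\beta|_{z=w}+(\text{terms from the other boundary components}),
\]
because the small circle about $w$ is traversed clockwise. So collisions contribute to $-d_CF$ the operator $A^i\partial_i$, acting at the vertex $w$. For an interior vertex $w$, it combines with $d$ into $dA^j+A^i\partial_iA^j=0$.

The circle at infinity is oriented by $-ds_z$. By \eqref{out}, the integral over it is
\[
 \int(ds_w-ds_z)\wedge(A^i+ds_z\,d_yA^i)=A^i+ds_w\,d_yA^i.
\]
This produces the Lie derivative of the output, with the sign opposite to that of a collision. Altogether,
\[
 (d+L_{\tilde A}-d_C)F(c)=F\big((d+A)c\big).
\]
Integration over a boundary point is odd, and \eqref{mono} gives
\[
 \int_0^1d_CF(a_0\otimes a_1)=F\big(T(a_1)a_0\big)-F(a_0a_1)=-\Psi_\gamma\big(b(a_0\otimes a_1)\big).
\]
Hence $\Psi_\gamma\circ(d+A+b)=(d+L_{\tilde A})\circ\Psi_\gamma$.

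Finally, let $\gamma=\frac12\pi^{ij}\psi_i\psi_j$. The two forms of Kontsevich from $z$ to $0$ and from $z$ to $1$ have product of integral $+\frac12$ over $\HH$. So the faces of type (II) produce $\frac12\pi(da,db)$, which is our normalization of $U$. For $m=1$ and to first order in $\pi$, Stokes' identity then requires that $a_0\,da_1$ be sent to $\pi(da_0,da_1)$. This is the sign of $\delta$.

\begin{thebibliography}{NPPT}
\bibitem[BC]{BC} P.~Baum, A.~Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988.
\bibitem[Br]{Br} J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds}, J.~Differential Geom.\ \textbf{28} (1988).
\bibitem[BN]{BN} J.-L.~Brylinski, V.~Nistor, \emph{Cyclic cohomology of \'etale groupoids}, $K$-Theory \textbf{8} (1994).
\bibitem[CFT]{CFT} A.~Cattaneo, G.~Felder, L.~Tomassini, \emph{From local to global deformation quantization of Poisson manifolds}, Duke Math.~J.\ \textbf{115} (2002).
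\bibitem[CFW]{CFW} A.~Cattaneo, G.~Felder, T.~Willwacher, \emph{The character map in deformation quantization}, Adv.\ Math.\ \textbf{228} (2011).
\bibitem[Cr]{Cr} M.~Crainic, \emph{Cyclic cohomology of \'etale groupoids: the general case}, $K$-Theory \textbf{17} (1999).
\bibitem[Do1]{Do1} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv.\ Math.\ \textbf{191} (2005).
\bibitem[Do2]{Do2} V.~Dolgushev, \emph{A formality theorem for Hochschild chains}, Adv.\ Math.\ \textbf{200} (2006).
\bibitem[DE]{DE} V.~Dolgushev, P.~Etingof, \emph{Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology}, Int.\ Math.\ Res.\ Not.\ (2005).
\bibitem[DR]{DR} V.~Dolgushev, V.~Rubtsov, \emph{An algebraic index theorem for Poisson manifolds}, J.~Reine Angew.\ Math.\ \textbf{633} (2009).
\bibitem[Fe1]{Fe1} B.~Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.
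\bibitem[Fe2]{Fe2} B.~Fedosov, \emph{On $G$-trace and $G$-index in deformation quantization}, Lett.\ Math.\ Phys.\ \textbf{52} (2000).
\bibitem[FST]{FST} B.~Fedosov, B.-W.~Schulze, N.~Tarkhanov, \emph{On the index theorem for symplectic orbifolds}, Ann.\ Inst.\ Fourier \textbf{54} (2004).
\bibitem[Ko]{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett.\ Math.\ Phys.\ \textbf{66} (2003).
\bibitem[LY]{LY} S.~Li, P.~Yang, \emph{Topological quantum mechanics on orbifolds and orbifold index}, preprint, 2024.
\bibitem[NS]{NS} C.~Negron, T.~Schedler, \emph{The Hochschild cohomology ring of a global quotient orbifold}, arXiv:1809.08715.
\bibitem[NT]{NT} R.~Nest, B.~Tsygan, \emph{Algebraic index theorem}, Comm.\ Math.\ Phys.\ \textbf{172} (1995).
\bibitem[NPPT]{NPPT} N.~Neumaier, M.~Pflaum, H.~Posthuma, X.~Tang, \emph{Homology of formal deformations of proper \'etale Lie groupoids}, J.~Reine Angew.\ Math.\ \textbf{593} (2006).
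\bibitem[PPT1]{PPT1} M.~Pflaum, H.~Posthuma, X.~Tang, \emph{An algebraic index theorem for orbifolds}, Adv.\ Math.\ \textbf{210} (2007).
\bibitem[PPT2]{PPT2} M.~Pflaum, H.~Posthuma, X.~Tang, \emph{Cyclic cocycles on deformation quantizations and higher index theorems}, Adv.\ Math.\ \textbf{223} (2010).
\bibitem[Sh]{Sh} B.~Shoikhet, \emph{A proof of the Tsygan formality conjecture for chains}, Adv.\ Math.\ \textbf{179} (2003).
\bibitem[TT]{TT} D.~Tamarkin, B.~Tsygan, \emph{Cyclic formality and index theorems}, Lett.\ Math.\ Phys.\ \textbf{56} (2001).
\bibitem[Ts]{Ts} B.~Tsygan, \emph{Formality conjectures for chains}, Amer.\ Math.\ Soc.\ Transl.\ Ser.~2, \textbf{194} (1999).
\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{The Kontsevich weight of a wheel with spokes pointing outward}, Algebr.\ Represent.\ Theory \textbf{12} (2009).
\bibitem[Wi]{Wi} T.~Willwacher, \emph{Formality of cyclic chains}, Int.\ Math.\ Res.\ Not.\ (2011).
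\bibitem[Xu]{Xu} P.~Xu, \emph{Dirac submanifolds and Poisson involutions}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{36} (2003).
\end{thebibliography}
\end{document}
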